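\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
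\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\TR}{TR_6}
\newcommand{\Xc}{X_c^+}
\newcommand{\pp}{\bar p}
\newcommand{\len}[1]{\ell(#1)}
\newcommand{\ct}[1]{c(#1)}
\newcommand{\cl}[1]{\langle #1\rangle}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.8em,itemsep=2pt,topsep=4pt}
\allowdisplaybreaks[2]
\begin{document}
\title[Undecidability in the max-plus variety]{The finite basis problem for finite members of the max-plus variety is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that no algorithm decides whether a finite commutative additively idempotent semiring is finitely based. The problem is $\Sigma^0_2$-complete, already for the finite members of one nilpotent subvariety of the variety generated by the max-plus algebra. The same construction shows that finite axiomatizability of the universal Horn class generated by a finite relational structure is undecidable, even for a single symmetric relation of fixed arity. We also describe, in terms of graphs, all subvarieties of the variety generated by the three-element truncation of the max-plus algebra, and determine its finitely based subvarieties and finite members. Thus the first part of a problem of Shao and Yue has no effective solution, while the second part is solved.
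\end{abstract}
\maketitle

\section{Introduction}
By an \emph{ai-semiring} (additively idempotent semiring) we mean an algebra $(S,+,\cdot)$ in which $+$ is a semilattice operation and $\cdot$ is associative and distributes over $+$ on both sides. The signature has no constants. We call $S$ \emph{commutative} when it satisfies $xy\approx yx$. For elements, $a\leq b$ means $a+b=b$; for terms, $\bu\preceq\bv$ stands for the identity $\bu+\bv\approx\bv$.

An algebra $S$, and the variety $\V(S)$ that it generates, are \emph{finitely based} if all identities of $S$ follow from finitely many of them; see~\cite{BS} for general notions. Tarski asked whether an algorithm can recognize the finitely based finite algebras, and McKenzie~\cite{McK} showed that none can. For commutative semigroups and for finite rings the question does not arise, because all of them are finitely based~\cite{Per,Kru,Lvo}. For commutative ai-semirings it does: Jackson, Ren and Zhao~\cite{JRZ} found a nonfinitely based one with three elements. Decision procedures are known for special families. For example, Wang, Yin and Wang~\cite{WYW} reduced the question for the full power semiring of a finite nilpotent semigroup to finite duality of a relational structure, which is decidable by~\cite{LLT}.

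Write $\cM$ for the variety generated by the max-plus algebra $\bN=(\mathbb N_0,\max,+)$, and $A_k$ for the quotient of $\bN$ that identifies all integers from $k$ onwards. The variety $\cM$ is nonfinitely based~\cite{AEI}, and Gao~\cite{Gao} proved that $\V(A_2)$ already has continuum many subvarieties. Shao, Ren and Gao~\cite{SRG} found a six-element semiring $\TR\in\cM$ generating a minimal nonfinitely based variety. Shao and Yue~\cite[Theorem~1.1]{SY} proved that a subvariety of $\cM$ omits $\TR$ exactly when it satisfies
\begin{equation}
 x_1x_4\preceq x_1x_2+x_2x_3+x_3x_4,\tag{P}\label{P}
\end{equation}
and that it is then finitely based. They also proved that no subvariety of $\cM$ containing $\cD$ is finitely based, where $\cD$ is defined within $\cM$ by $z\preceq x^3$ and $z\preceq x^2y^2$. Their paper ends by asking which of the other varieties, those with
\begin{equation}\label{range}
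 \V(\TR)\leq\cV\leq\cM,\qquad \cD\nleq\cV,
\end{equation}
are finitely based, and in particular which members of the interval $[\V(\TR),\V(A_2)]$ are~\cite[Problem~12.2]{SY}.

Our main theorem shows that the first question has no effective answer, even for varieties generated by a finite nilpotent algebra. Let $\cN_d$ be the subvariety of $\cM$ defined by
\begin{equation}
 z\preceq x_1x_2\cdots x_{d+1},\tag{N}\label{N}
\end{equation}
and let $W_e$ denote the $e$th computably enumerable set.

\begin{theorem}\label{main}
There are an integer $d$ and an algorithm that constructs, for each $e\geq0$, a finite semiring $S_e\in\cN_d$ such that $\V(S_e)$ satisfies \eqref{range} and
\[
 S_e\text{ is finitely based}\quad\Longleftrightarrow\quad W_e\text{ is finite}.
\]
In each of the following varieties, the set of finitely based finite members is $\Sigma^0_2$-complete, and hence undecidable:
\begin{enumerate}
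\item $\cN_d$;
\item $\V(A_k)$, for every sufficiently large $k$;
\item $\cM$;
\item the variety of all commutative ai-semirings.
\end{enumerate}
\end{theorem}

The construction also settles the analogue of Tarski's question for relational structures. The finitely axiomatizable universal Horn classes generated by a finite simple graph were determined by Caicedo~\cite{Cai}, and those generated by a finite loop-free hypergraph by Ham and Jackson~\cite{HJ}. No effective classification of this kind covers all symmetric relations.

\begin{theorem}\label{relational}
Let $d$ be as in Theorem~\ref{main}, and consider finite structures with one $d$-ary relation that is invariant under all permutations of its coordinates. The set of those generating a finitely axiomatizable universal Horn class is $\Sigma^0_2$-complete.
\end{theorem}

The second question of Shao and Yue has a complete answer. It involves the identity
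\begin{equation}
 y^2\preceq x^2+y,\tag{Q}\label{Q}
\end{equation}
and the \emph{Horn classes} of graphs: the classes of finite nonempty simple graphs closed under isomorphisms, induced subgraphs, direct products of two members, and duplication of a vertex. The empty class is included.

\begin{theorem}\label{A2}
The proper subvarieties of $\V(A_2)$ form a lattice isomorphic to the product of the lattice of Horn classes with a two-element chain. Such a subvariety is finitely based exactly when its Horn class has finitely many minimal forbidden induced subgraphs. A finite member of $\V(A_2)$ is finitely based if and only if it satisfies \eqref{P} or fails \eqref{Q}. In particular, $\V(A_2)$ is the only finitely based variety in $[\V(\TR),\V(A_2)]$ that is generated by a finite algebra.
\end{theorem}

Every finite commutative ai-semiring lies in a finitely based locally finite variety. So the inherently nonfinitely based algebras used in~\cite{McK} are not available here. Instead we run a register machine by Horn rules along a path, and let an accepting computation fill a whole relation. These two devices are familiar from the undecidability proofs for boundedness of Datalog programs~\cite{GMSV,HKMV}. The difficulty is that such rules do not in general define a class generated by a finite structure. We overcome it with a clock: before each step of the machine, an extra pointer must traverse a complete path. We then add rules saying that every complete path fills the relation. Where no complete path exists, the machine can make only one step, and this gives finite generation. The added rules for long paths are redundant exactly when $W_e$ is finite.

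Section~\ref{prelim} fixes the notation. Section~\ref{clauses} associates a subvariety of $\cN_d$ with a set of Horn clauses, and Section~\ref{encoding} translates rules on sorted hypergraphs into such clauses. The machine is constructed in Section~\ref{machine}, and Theorems~\ref{main} and~\ref{relational} are proved in Section~\ref{undecidable}. Section~\ref{graphs} proves Theorem~\ref{A2}. Two problems are stated in Section~\ref{last}.

\section{Preliminaries}\label{prelim}
Our notation follows~\cite{SY}. We fix a countably infinite set $X$ of variables and call the elements of the free commutative semigroup $\Xc$ \emph{words}. A \emph{term} is a finite nonempty sum of words, and is identified with the set of these words. We write $\len{\bw}$ for the length of a word, $\ct Y$ for the set of variables occurring in a word or set of words $Y$, and $L_d(Y)$ for the set of words of length $d$ in $Y$. For $Z\subseteq X$, put
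\[
 Y|_Z=\{\bw\in Y:\ct{\bw}\subseteq Z\}.
\]
A \emph{substitution} sends variables to terms. In particular, each map $X\to X$ acts on words and on sets of words.

The axioms of commutative ai-semirings are used without mention. Every identity is equivalent to finitely many \emph{inequalities} $\bq\preceq\bu$, where $\bq$ is a word. A set $Y\subseteq\Xc$ is \emph{closed} under $\bq\preceq\bu$ if
\[
 \bw\varphi(\bu)\subseteq Y\quad\Longrightarrow\quad\bw\varphi(\bq)\subseteq Y
\]
for every substitution $\varphi$ and every possibly empty word $\bw$. The next lemma is standard; compare~\cite[Section~2]{WYW}.

\begin{lemma}\label{closed}
Let $Y$ be closed under every inequality in $\Sigma$. If $\bv\subseteq Y$ and $\bq\preceq\bv$ follows from $\Sigma$, then $\bq\in Y$.
\end{lemma}
\begin{proof}
Relate two terms $\bs,\bt$ if the conditions $\bw\varphi(\bs)\subseteq Y$ and $\bw\varphi(\bt)\subseteq Y$ are equivalent for all $\bw$ and $\varphi$. This relation is an equivalence compatible with sums, products and substitutions. It relates the two sides of each identity in $\Sigma$. Hence it relates $\bv$ and $\bv+\bq$.
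\end{proof}

Let $\alpha(\bw)$ be the vector of exponents of $\bw$. For a finite nonempty set $U$ of words, let $C(U)$ consist of the words $\bq$ such that, coordinatewise,
\begin{equation}\label{convex}
 \alpha(\bq)\leq\sum_{\bw\in U}\lambda_{\bw}\alpha(\bw)
 \quad\text{for some }\lambda_{\bw}\geq0\text{ with }\sum_{\bw\in U}\lambda_{\bw}=1.
\end{equation}
By~\cite[Section~3]{AEI}, in the form given in~\cite[Section~6]{SY}, the inequality $\bq\preceq\bu$ holds in $\bN$ if and only if $\bq\in C(\bu)$. Membership in $C(U)$ is decidable by linear programming. The following properties are immediate from \eqref{convex}.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} The set $C(U)$ is finite, contains $U$, and equals $C(C(U))$.
\item\label{C2} If all words of $U$ have length at most $d$, so do all words of $C(U)$. If moreover $\bq\in C(U)$ has length $d$, then equality holds in \eqref{convex}, and each $\bw$ with $\lambda_{\bw}>0$ has length $d$ and satisfies $\ct{\bw}\subseteq\ct{\bq}$.
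\item\label{C3} Let $\bq\in C(U')$. Suppose that for each $\bw'\in U'$ there is $\bw\in U$ in which every variable of $\bq$ occurs at least as often as in $\bw'$. Then $\bq\in C(U)$.
\end{enumerate}
The varieties $\V(A_k)$ and $\cN_d$ are finitely based~\cite[Corollary~7.2 and Lemma~9.1]{SY}.

\begin{lemma}\label{N-in-Ak}
For each $d$, we have $\cN_d\leq\V(A_k)$ for all sufficiently large $k$.
\end{lemma}
\begin{proof}
Let $\bq\preceq\bu$ fail in $\cN_d$. Then it fails in $\bN$, and all words of $\bu$ have length at most $d$. If $\len{\bq}>d$, assigning $1$ to every variable refutes it in $A_k$ whenever $k>d$.

Suppose $\len{\bq}\leq d$. A refuting evaluation in $\bN$ remains refuting when the variables outside $\ct{\bq}$ are set to $0$. After these variables are deleted from the words of $\bu$, only finitely many inequalities remain, up to renaming. Choose a refuting evaluation for each, and take $k$ larger than all the resulting values of $\bq$.
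\end{proof}

\begin{lemma}\label{upper}
Let $S$ range over finite commutative ai-semirings, and $\Sigma$ over finite sets of identities containing an identity $x^a\approx x^b$ with $a<b$. The relation ``$\Sigma$ is a basis for $S$'' is $\Pi^0_1$. The property ``$S$ is finitely based'' is $\Sigma^0_2$.
\end{lemma}
\begin{proof}
An $n$-generated commutative ai-semiring satisfying $\Sigma$ has at most $2^{b^n}$ elements. Hence it is decidable whether a given identity follows from $\Sigma$. Now $\Sigma$ is a basis exactly when each identity follows from $\Sigma$ if and only if it holds in $S$. The second assertion follows because every finite $S$ satisfies some identity $x^a\approx x^b$ with $a<b$.
\end{proof}

\section{Varieties defined by clauses}\label{clauses}
Fix $d\geq3$. A \emph{$d$-set} is a finite, possibly empty set of words of length $d$. It is \emph{convex} if it contains every word whose exponent vector is a convex combination of the exponent vectors of its members. A \emph{clause} is an inequality $\bq\preceq\bu$ in which all words have length $d$ and $\ct{\bq}\subseteq\ct{\bu}$.

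Let $\Pi$ be a set of clauses. A \emph{model} of $\Pi$ is a convex $d$-set $Y$ such that
\[
 f(\bu)\subseteq Y\quad\Longrightarrow\quad f(\bq)\in Y
\]
for each clause $\bq\preceq\bu$ in $\Pi$ and each map $f\colon X\to X$. Two sets of clauses are \emph{equivalent} if they have the same models. Every $d$-set $Y$ lies in a least model $\cl Y$. It is obtained by adding finitely many words one at a time, each by a \emph{convexity step} or a \emph{clause step}. Neither kind of step introduces a new variable. By~\ref{C2}, a convexity step adding $\bq$ uses only words with content in $\ct{\bq}$.

Let $\cV_\Pi$ be the subvariety of $\cN_d$ defined by $\Pi$ and
\begin{equation}
 x_1\cdots x_{d-1}\preceq\sum_{i=1}^{d-1}x_i\,y_{i,1}\cdots y_{i,d-1}.\tag{F}\label{F}
\end{equation}
Identity \eqref{F} ensures that the proper factors of a word added by a clause carry no new information. A term containing a word of length greater than $d$ is greatest in $\cV_\Pi$. The other terms are described by the next lemma.

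\begin{lemma}\label{word-problem}
Let all words of $\bv$ have length at most $d$. Put $T=\cl{L_d(\bv)}$, and let $B$ be the set of all words of length $d-1$ over $\ct{L_d(\bv)}$. Then
\[
 \cV_\Pi\models\bq\preceq\bv\quad\Longleftrightarrow\quad\bq\in C(\bv\cup T\cup B).
\]
\end{lemma}
\begin{proof}
Put $Y=C(\bv\cup T\cup B)$. Every word of $Y$ is below $\bv$ in $\cV_\Pi$, by $\Pi$, \eqref{F} and the identities of $\bN$. For the converse, we show that $Y$ is closed under the defining inequalities and apply Lemma~\ref{closed}.

By~\ref{C2} and the convexity of $T$, the words of $Y$ have length at most $d$, and $L_d(Y)=T$. In particular, $Y$ is closed under \eqref{N}. If $\br\preceq\bu$ holds in $\bN$, then $\bw\varphi(\br)\subseteq C(\bw\varphi(\bu))$, so $Y$ is closed under it by~\ref{C1}.

Now let $\br\preceq\bu$ be \eqref{F} or a clause of $\Pi$, and suppose $\bw\varphi(\bu)\subseteq Y$. All words of $\bu$ have length $d$. Therefore $\bw$ is empty, $\varphi(x)$ is a sum of variables for each $x\in\ct{\bu}$, and $\varphi(\bu)\subseteq T$. In the case of \eqref{F}, this gives $\varphi(\br)\subseteq B$.

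In the case of a clause, write $\br=\prod_x x^{a_x}$. A word of $\varphi(\br)$ has the form
\[
 \bs=\prod_{x\in\ct{\br}}z_{x,1}\cdots z_{x,a_x},\qquad z_{x,i}\in\varphi(x).
\]
For each $x\in\ct{\br}$, choose an index $i$ uniformly at random and put $f(x)=z_{x,i}$. For the other variables $x$ of $\bu$, choose any $f(x)\in\varphi(x)$. Then $f(\bu)\subseteq T$, and so $f(\br)\in T$. The mean of $\alpha(f(\br))$ is $\alpha(\bs)$. Since $T$ is convex, $\bs\in T$.
\end{proof}

\begin{corollary}\label{fb-clauses}
The variety $\cV_\Pi$ is finitely based if and only if $\Pi$ is equivalent to one of its finite subsets.
\end{corollary}
\begin{proof}
By Lemma~\ref{word-problem}, the models of $\Pi$ determine $\cV_\Pi$. Conversely, for a nonempty $d$-set $Y$ regarded as a term, $\cl Y$ is the set of words of length $d$ below $Y$ in $\cV_\Pi$. Thus $\cV_\Pi=\cV_{\Pi_0}$ exactly when $\Pi$ and $\Pi_0$ are equivalent. If $\Pi_0$ is finite, then $\cV_{\Pi_0}$ is finitely based, because $\cN_d$ is. If $\cV_\Pi$ is finitely based, compactness gives a finite $\Pi_0\subseteq\Pi$ with $\cV_{\Pi_0}=\cV_\Pi$.
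\end{proof}

We call $\Pi$ \emph{$N$-separable} if, for every model $Y$ and every set $Z$ of at most $d$ variables, there is a map $h\colon X\to X$ taking at most $N$ values such that
\begin{equation}\label{separable}
 h^{-1}(z)=\{z\}\quad(z\in Z),\qquad \cl{h(Y)}|_Z=Y|_Z.
\end{equation}

\begin{lemma}\label{generation}
If $\Pi$ is $N$-separable, then $\cV_\Pi$ is generated by its free algebra of rank $N$.
\end{lemma}
\begin{proof}
Let $\bq\preceq\bv$ fail in $\cV_\Pi$. We find an instance in at most $N$ variables that also fails. All words of $\bv$ have length at most $d$. If $\len{\bq}>d$, identify all variables and apply Lemma~\ref{word-problem}.

Otherwise put $Z=\ct{\bq}$, let $T,B$ be as in Lemma~\ref{word-problem}, and choose $h$ satisfying \eqref{separable} for the model $T$. Then $h(\bq)=\bq$. Let $T',B'$ be the corresponding sets for $h(\bv)$, so that $T'\subseteq\cl{h(T)}$. Suppose that $\bq\in C(h(\bv)\cup T'\cup B')$.

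Each variable of $Z$ occurs equally often in $\bw$ and in $h(\bw)$, for every $\bw\in\bv$. Next let $\bw'\in T'\cup B'$. The variables of $Z$ occurring in $\bw'$ belong to $\ct{L_d(\bv)}$. If they have between $1$ and $d-1$ occurrences in all, the product of these occurrences is a factor of a word of $B$. If they have $d$ occurrences, then $\bw'\in\cl{h(T)}|_Z\subseteq T$. Hence~\ref{C3} gives $\bq\in C(\bv\cup T\cup B)$, a contradiction. By Lemma~\ref{word-problem}, the instance $h(\bq)\preceq h(\bv)$ fails.
\end{proof}

\section{Encoding sorted hypergraphs}\label{encoding}
Fix $m\geq3$. In this section and the next, a \emph{hypergraph} has finitely many vertices, each of one of $m$ \emph{sorts}. A \emph{transversal} is a set of at least two vertices of pairwise different sorts. Every edge is required to be a transversal. Homomorphisms preserve sorts and send edges to edges. We form a quotient $G/\theta$ only when $\theta$-related vertices have the same sort; its edges are the images of the edges of $G$.

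A \emph{rule} is a pair $(F,K)$ consisting of a hypergraph $F$ and a transversal $K$ of $F$. A hypergraph $G$ \emph{satisfies} it if every homomorphism $F\to G$ sends $K$ to an edge. Two sets of rules are \emph{equivalent} if the same hypergraphs satisfy them. Given a set $\Gamma$ of rules, let $\overline G$ be the least hypergraph on the vertices of $G$ that contains the edges of $G$ and satisfies $\Gamma$. A homomorphism $G\to H$ is also a homomorphism $\overline G\to\overline H$.

We say that $\theta$ \emph{separates} a transversal $K$ of $G$ if $K/\theta$ is not an edge of $\overline{G/\theta}$. Every refinement of $\theta$ then separates $K$ as well. The set $\Gamma$ is \emph{$N$-separable} if, whenever $G$ satisfies $\Gamma$, each transversal that is not an edge is separated by an equivalence with at most $N$ classes.

We now translate rules into clauses. Number the sorts $1,\ldots,m$, and put
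\begin{equation}\label{d-value}
 d=3+4+\cdots+(m+2).
\end{equation}
For $\pp=(p_1,\ldots,p_m)\in X^m$ and $2\leq s\leq m$, define
\[
 \bb(\pp)=p_1^3p_2^4\cdots p_m^{m+2},\qquad
 \ba_s(\pp)=p_1^3p_2^4\cdots p_{m-1}^{m+1}p_m^{m+2-s}.
\]
These words have lengths $d$ and $d-s$. Every entry of $\pp$ occurs at least twice in each of them. Given a $d$-set $Y$ and a tuple $\pp$, put
\[
 V_j=\{v\in X:p_j^{d-1}v\in Y\},\qquad
 V^+=\{p_1,\ldots,p_m\}\cup V_1\cup\cdots\cup V_m.
\]
A \emph{shape} is a tuple $(n_1,\ldots,n_m;j_1,\ldots,j_s)$ with $s\geq0$, $n_i\geq0$, $1\leq j_t\leq m$ and $n_1+\cdots+n_m+s=d$. A word \emph{has} this shape, relative to $Y$ and $\pp$, if it can be written as
\[
 p_1^{n_1}\cdots p_m^{n_m}v_1\cdots v_s,\qquad v_t\in V_{j_t}.
\]
The \emph{permitted} shapes are those displayed by the three expressions
\begin{equation}\label{permitted}
 \bb(\pp),\qquad p_j^{d-1}v\quad(v\in V_j),\qquad
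 \ba_s(\pp)v_1\cdots v_s\quad(v_t\in V_{j_t}),
\end{equation}
where in the last one $2\leq s\leq m$ and $j_1,\ldots,j_s$ are distinct. All other shapes are \emph{forbidden}. Words of the last form are called \emph{edge words} of $\pp$. The tuple $\pp$ is \emph{active} in $Y$ if $\bb(\pp)\in Y$. It is \emph{regular} if it is active and no word of $Y$ has a forbidden shape.

\begin{lemma}\label{regular}
Let $\pp$ be regular in $Y$. Then $p_1,\ldots,p_m$ are distinct, and the sets $\{p_1,\ldots,p_m\}$, $V_1,\ldots,V_m$ are pairwise disjoint. Each word of $Y|_{V^+}$ has one of the forms \eqref{permitted}.
\end{lemma}
\begin{proof}
If $p_i=p_j$ with $i\neq j$, moving one unit of exponent from $p_i$ to $p_j$ gives $\bb(\pp)$ a forbidden shape. If $p_i\in V_j$, the word $p_j^{d-1}p_i$ of $Y$ has a forbidden shape with $s=0$. If $v\in V_i\cap V_j$ with $i\neq j$, the word $p_i^{d-1}v$ has a forbidden shape with $s=1$ and $j_1=j$. Finally, every word of $Y|_{V^+}$ has some shape.
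\end{proof}

For regular $\pp$, let $G_{\pp}(Y)$ be the hypergraph whose vertices of sort $j$ are the elements of $V_j$, and whose edges are the transversals $\{v_1,\ldots,v_s\}$ with $\ba_s(\pp)v_1\cdots v_s\in Y$.

Conversely, fix a tuple $\pp$ of distinct variables, and regard the vertices of a hypergraph $F$ as further distinct variables. With $j(v)$ denoting the sort of $v$, put
\[
 \bt(F)=\bb(\pp)+\sum_{v\text{ a vertex}}p_{j(v)}^{d-1}v
       +\sum_{E\text{ an edge}}\ba_{|E|}(\pp)\prod_{v\in E}v.
\]
Then $\pp$ is regular in $\bt(F)$, and $G_{\pp}(\bt(F))=F$. Let $\Pi(\Gamma)$ consist of the clauses
\begin{equation}\label{rule-clause}
 \ba_{|K|}(\pp)\prod_{v\in K}v\preceq\bt(F)\qquad\bigl((F,K)\in\Gamma\bigr)
\end{equation}
and the finitely many clauses
\begin{equation}\label{shape-clause}
 \ba_{|J|}(\pp)\prod_{j\in J}u_j\preceq
 \bb(\pp)+\sum_{j\in J}p_j^{d-1}u_j+\sum_{t=1}^sp_{j_t}^{d-1}v_t
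 +p_1^{n_1}\cdots p_m^{n_m}v_1\cdots v_s.
\end{equation}
In \eqref{shape-clause}, the variables $u_j,v_t$ are new and distinct, $J$ ranges over the sets of at least two sorts, and $(n_1,\ldots,n_m;j_1,\ldots,j_s)$ ranges over the forbidden shapes.

Every clause step adds an edge word of an active tuple, and \eqref{shape-clause} applies only when that tuple is not regular. More precisely, the definitions give the following description.
\begin{enumerate}[label=\textup{(M)}]
\item\label{M} A convex $d$-set $Y$ is a model of $\Pi(\Gamma)$ if and only if $G_{\pp}(Y)$ satisfies $\Gamma$ for each regular $\pp$, and $Y$ contains all edge words of each active $\pp$ that is not regular.
\end{enumerate}
In the next two lemmas, $\cl Y$ is taken with respect to $\Pi(\Gamma)$.

\begin{lemma}\label{stability}
If $\pp$ is regular in a $d$-set $Y$, then it is regular in $\cl Y$, with the same sets $V_j$, and
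\[
 G_{\pp}(\cl Y)=\overline{G_{\pp}(Y)}.
\]
\end{lemma}
\begin{proof}
We prove by induction that, at every stage $Y'$ of the construction of $\cl Y$, the tuple $\pp$ is regular, the sets $V_j$ are unchanged, and all edges of $G_{\pp}(Y')$ are edges of $\overline{G_{\pp}(Y)}$. Let $\bq\notin Y'$ be the next word added. Lemma~\ref{regular} gives $p_j^d\notin Y'$ for every $j$.

Suppose first that $\bq=p_j^{d-1}v$ for some $j$ and some $v\in X$. A convexity step would use a word with content in $\{p_j,v\}$ in which $p_j$ has exponent at least $d-1$. That word is $p_j^d$ or $\bq$, and neither is in $Y'$. In a clause step with active tuple $\pp'$, every entry of $\pp'$ occurs at least twice in $\bq$. Then all entries equal $p_j$, and $p_j^d=\bb(\pp')\in Y'$. This is again impossible, so the sets $V_j$ do not change.

If $\ct{\bq}\nsubseteq V^+$, then $\bq$ has no shape and nothing more is needed. Assume $\ct{\bq}\subseteq V^+$. A convexity step would use words of $Y'|_{V^+}$. Each vertex of $G_{\pp}(Y')$ has exponent $0$ or $1$ in these words, and an integer exponent in $\bq$. Hence all the words used contain the same vertices. But a word of the form \eqref{permitted} is determined by the vertices it contains. Thus $\bq\in Y'$, a contradiction.

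Therefore $\bq$ is added by a clause step, with an active tuple $\pp'$. The entries of $\pp'$ occur in $\bq$, so $\bb(\pp')\in Y'|_{V^+}$. No variable occurs exactly once in $\bb(\pp')$, and Lemma~\ref{regular} gives $\bb(\pp')=\bb(\pp)$. The latter word has $m$ distinct variables with distinct exponents, so $\pp'=\pp$. Since $\pp$ is regular, the clause is of type \eqref{rule-clause}. The step thus applies a rule of $\Gamma$ to $G_{\pp}(Y')$, and preserves the three assertions.

At the end of the construction, $G_{\pp}(\cl Y)$ satisfies $\Gamma$ by~\ref{M}. It therefore equals $\overline{G_{\pp}(Y)}$.
\end{proof}

\begin{lemma}\label{restriction}
Let $Y$ be a $d$-set and $Z\subseteq X$. Suppose that $Y|_Z$ is convex and that each $\pp\in Z^m$ active in $Y$ satisfies one of the following conditions:
\begin{enumerate}
\item $Y$ contains every edge word of $\pp$ with content in $Z$;
\item $\pp$ is regular, and every edge of $\overline{G_{\pp}(Y)}$ contained in $Z$ is an edge of $G_{\pp}(Y)$.
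\end{enumerate}
Then $\cl Y|_Z=Y|_Z$.
\end{lemma}
\begin{proof}
Otherwise let $\bq$ be the first word with content in $Z$ that is added in constructing $\cl Y$. A convexity step would use only words of $Y|_Z$, so $\bq$ is added by a clause step. Thus $\bq=\ba_s(\pp)v_1\cdots v_s$, where $\bb(\pp)$ and the words $p_{j_t}^{d-1}v_t$ are already present and the $j_t$ are distinct. These words have content in $Z$, so they belong to $Y$. Hence $\pp\in Z^m$ is active in $Y$, and $\bq$ is one of its edge words.

In case (i) we get $\bq\in Y$. In case (ii), Lemma~\ref{stability} shows that $\{v_1,\ldots,v_s\}$ is an edge of $\overline{G_{\pp}(Y)}$, and again $\bq\in Y$. Both conclusions contradict the choice of $\bq$.
\end{proof}

\begin{proposition}\label{transfer}
Let $\Gamma$ be a set of rules.
\begin{enumerate}
\item The set $\Pi(\Gamma)$ is equivalent to one of its finite subsets if and only if $\Gamma$ is.
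\item If $\Gamma$ is $N$-separable, then $\Pi(\Gamma)$ is $N'$-separable, where $N'=(d+1)2^d(N+1)^{d^m2^d}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If a finite $\Gamma_0\subseteq\Gamma$ is equivalent to $\Gamma$, then the finite set $\Pi(\Gamma_0)$ is equivalent to $\Pi(\Gamma)$ by~\ref{M}. Conversely, every finite subset of $\Pi(\Gamma)$ lies in $\Pi(\Gamma_0)$ for some finite $\Gamma_0\subseteq\Gamma$. Suppose $\Pi(\Gamma_0)$ is equivalent to $\Pi(\Gamma)$, and let $G$ satisfy $\Gamma_0$. Let $Y$ be the least model of $\Pi(\Gamma_0)$ containing $\bt(G)$. By Lemma~\ref{stability}, $\pp$ is regular in $Y$ and $G_{\pp}(Y)=G$. Since $Y$ is also a model of $\Pi(\Gamma)$, the hypergraph $G$ satisfies $\Gamma$.

(ii) Let $Y$ be a model and $|Z|\leq d$. Let $\theta$ be the common refinement of the following partitions of $X$:
\begin{itemize}
\item the partition into $X\setminus Z$ and the singletons of $Z$;
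\item for each $z\in Z$, the partition into $\{v:z^{d-1}v\in Y\}$ and its complement;
\item for each regular $\pp\in Z^m$ and each transversal $K\subseteq Z$ of $G_{\pp}(Y)$ that is not an edge, a partition of the vertices into at most $N$ classes that separates $K$, with all other variables as one further class.
\end{itemize}
Then $\theta$ has at most $N'$ classes. Let $h$ send each variable to a fixed representative of its class. We have $h^{-1}(z)=\{z\}$ for $z\in Z$, and so $h(Y)|_Z=Y|_Z$. We check the hypotheses of Lemma~\ref{restriction} for $h(Y)$.

Let $\pp\in Z^m$ be active in $h(Y)$, and hence in $Y$. If $V_j$ are its sets in $Y$, then its sets in $h(Y)$ are $h(V_j)$, and $h^{-1}(h(V_j))=V_j$. It follows that $h(\bw)$ has the same shapes relative to $h(Y)$ as $\bw$ has relative to $Y$.

If $\pp$ is not regular in $Y$, then condition (i) of Lemma~\ref{restriction} holds by~\ref{M}, because $h(V_j)\cap Z=V_j\cap Z$. If $\pp$ is regular in $Y$, then it is regular in $h(Y)$, and $G_{\pp}(h(Y))$ is the quotient of $G_{\pp}(Y)$ by $\theta$. This equivalence separates every transversal $K\subseteq Z$ that is not an edge, so condition (ii) holds. Consequently $\cl{h(Y)}|_Z=Y|_Z$.
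\end{proof}

\section{A register machine with a clock}\label{machine}
We fix a deterministic register machine with a finite set $Q$ of states and with registers numbered $2,\ldots,r$. Each state carries one instruction. The instruction either increases a register by one, or tests a register for zero and decreases it by one if it is positive; it also specifies the next state in each case. There are two distinct special states, the initial state $q_0$ and a state $q_*$. When started with $e$ in register $2$ and zero in the others, the machine runs forever, and it visits $q_*$ infinitely often exactly when $W_e$ is infinite. Such a machine exists by the universality of register machines~\cite{Min}: let it list $W_e$ without repetitions and pass through $q_*$ once for each element found.

Add a register numbered $1$ that starts at $e$ and increases at every step. We call its value the \emph{time}. At each time $t\geq e$, the computation on $e$ has a state $q(t)$ and register values $a_1(t),\ldots,a_r(t)$, where
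\[
 a_1(t)=t,\qquad a_i(t)\leq t.
\]
We record the instructions as finitely many \emph{moves} $(q,q';\delta_1,\ldots,\delta_r)$, leading from state $q$ to state $q'$. Here $\delta_i\in\{+,-,=,0\}$, and $\delta_1$ is always $+$. The four symbols mean, respectively, that register $i$ is increased, is positive and is decreased, is unchanged, or is zero and is unchanged. Exactly one move applies to any given state and register values.

The sorts of our hypergraphs are $0,1,\ldots,r$, two markers $\triangleright$ and $\triangleleft$, and the elements of $Q$. Thus $m=r+3+|Q|$ is independent of $e$. Sort $0$ serves as the clock.

A \emph{walk} is a nonempty sequence of vertices in which any two consecutive vertices form a two-element edge. Its \emph{label} is the sequence of their sorts. For vertices $v,v'$ of the same sort $i\in\{0,\ldots,r\}$, we use the following notation.
\begin{itemize}
\item We write $v\to v'$ if a walk from $v$ to $v'$ has the label $i\,(i+1)\cdots r\,0\,1\cdots i$ of length $r+2$. The reflexive transitive closure of $\to$ is $\to^*$.
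\item The vertex $v$ is \emph{initial} if it ends a walk with label $\triangleright\,0\,1\cdots i$. It is \emph{final} if it begins a walk with label $i\,(i+1)\cdots r\,\triangleleft$.
\item The relations $v\xrightarrow{+}v'$, $v\xrightarrow{-}v'$, $v\xrightarrow{=}v'$ and $v\xrightarrow{0}v'$ mean, respectively, that $v\to v'$, that $v'\to v$, that $v=v'$, and that $v=v'$ is initial.
\end{itemize}
For $n\geq0$, an \emph{$n$-track} is a walk with label $\triangleright(01\cdots r)^{n+1}\triangleleft$. A hypergraph has a track exactly when $v\to^*v'$ for an initial vertex $v$ and a final vertex $v'$ of sort $0$.

A \emph{configuration} is a transversal $[s;v_0,\ldots,v_r]$ in which $s$ has its sort in $Q$ and $v_i$ has sort $i$. It is \emph{starting} if $s$ has sort $q_0$, each of $v_1,v_2$ is reached from an initial vertex by exactly $e$ arrows, and the other $v_i$ are initial. It is \emph{accepting} if $v_1$ is final and the sort of $s$ is not $q_*$. We impose the following conditions on hypergraphs in which every sort occurs.
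\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} Every starting configuration is an edge.
\item\label{R2} If $[s;v_0,v_1,\ldots,v_r]$ is an edge and $v_0\to v_0'$, then $[s;v_0',v_1,\ldots,v_r]$ is an edge.
\item\label{R3} Let $[s;v_0,\ldots,v_r]$ be an edge with $v_0$ final, and let $[s';v_0',\ldots,v_r']$ be a configuration with $v_0'$ initial. Suppose that, for some move $(q,q';\delta_1,\ldots,\delta_r)$, the vertices $s,s'$ have sorts $q,q'$ and $v_i\xrightarrow{\delta_i}v_i'$ for $1\leq i\leq r$. Then $[s';v_0',\ldots,v_r']$ is an edge.
\item\label{R4} If some accepting configuration is an edge, then every configuration is an edge.
\item[\textup{(T$_n$)}] If there is an $n$-track, then every configuration is an edge.
\end{enumerate}
Each condition is expressed by finitely many rules $(F,K)$. The hypergraph $F$ consists of the walks and the edge required by the hypothesis, the vertices of the configuration $K$ in the conclusion, and one additional isolated vertex of each sort. A hypergraph in which some sort is missing satisfies all these rules.

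Let $\Gamma_e$ contain the rules for \ref{R1}--\ref{R4} and for all (T$_n$). Let $\Gamma_{e,k}$ be the finite subset in which $n\leq k$. The existence of a track is a reachability question. Hence it is decidable, uniformly in $e$, whether a hypergraph satisfies $\Gamma_e$.

\begin{proposition}\label{finite-rules}
The set $\Gamma_e$ is equivalent to one of its finite subsets if and only if $W_e$ is finite.
\end{proposition}
\begin{proof}
Given an $n$-track with $n\geq e$, denote its successive vertices of sort $i$ by $v_{i,0},\ldots,v_{i,n}$. Then $v_{i,0}$ is initial, $v_{i,n}$ is final, and $v_{i,j}\to v_{i,j+1}$. Given also a vertex $s_q$ of each sort $q\in Q$, put
\[
 K(t,j)=[s_{q(t)};v_{0,j},v_{1,a_1(t)},\ldots,v_{r,a_r(t)}]
 \qquad(e\leq t\leq n,\ 0\leq j\leq n).
\]

Suppose $W_e$ is finite. Choose $k\geq e$ such that $q(n)\neq q_*$ for all $n>k$. Let $G$ satisfy $\Gamma_{e,k}$, contain every sort, and have an $n$-track with $n>k$. By~\ref{R1}, $K(e,0)$ is an edge. If $K(t,0)$ is an edge and $t<n$, then \ref{R2} makes $K(t,n)$ an edge, and \ref{R3} makes $K(t+1,0)$ an edge. Thus $K(n,0)$ is an edge. It is accepting, so every configuration is an edge by~\ref{R4}. Hence $\Gamma_{e,k}$ is equivalent to $\Gamma_e$.

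Now suppose $W_e$ is infinite, and let $k$ be arbitrary. Choose $n>\max\{k,e\}$ with $q(n)=q_*$. Let $G$ consist of one $n$-track with distinct vertices, one vertex $s_q$ for each $q\in Q$, and all the edges $K(t,j)$. Since $r+1\geq3$, the two neighbours of an inner vertex of the track have different sorts. Therefore the arrows, initial vertices and final vertices of $G$ are exactly those listed above, and the given track is the only one.

The only starting configuration is $K(e,0)$, so \ref{R1} holds. Condition~\ref{R2} is clear. Condition~\ref{R3} applies only to $K(t,n)$ with $t<n$, and then gives $K(t+1,0)$, because the machine is deterministic. No edge is accepting, because $q(n)=q_*$. Thus $G$ satisfies $\Gamma_{e,k}$. It has accepting configurations, none of which is an edge, so it violates (T$_n$). Every finite subset of $\Gamma_e$ lies in some $\Gamma_{e,k}$, and the assertion follows.
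\end{proof}

The next lemma adapts the construction of finite duals for regular families of caterpillars~\cite{ETT}.

\begin{lemma}\label{walks}
From a finite set $\cL$ of regular languages over the sorts, one can compute $N$ with the following property. For every hypergraph $G$ and transversal $K$, there is a quotient $G/\theta$ with at most $N$ vertices such that:
\begin{enumerate}
\item each vertex of $K$ forms a singleton class;
\item if $L\in\cL$, if $D$ is the whole vertex set or a singleton subset of $K$, and if $G/\theta$ has a walk from $v/\theta$ to $D/\theta$ with label in $L$, then $G$ has a walk from $v$ to $D$ with label in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
A regular language has finitely many left quotients. We may therefore enlarge $\cL$ to a finite set closed under the operations $L\mapsto i^{-1}L=\{w:iw\in L\}$, where $i$ is a sort. The \emph{type} of $v$ consists of its sort and the set of pairs $(L,D)$, as in (ii), for which $G$ has a walk from $v$ to $D$ with label in $L$. Let $\theta$ relate each vertex of $K$ only to itself, and relate two other vertices when they have the same type. There are at most $N=m+m2^{(m+1)|\cL|}$ classes.

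We prove (ii) by induction on the length of the walk. A walk with one vertex lifts because $D$ is a union of classes. Otherwise its first edge is the image of an edge $\{v',w\}$ of $G$ with $v'\mathrel\theta v$. Let $i$ be the sort of $v$. By induction, $G$ has a walk from $w$ to $D$ with label in $i^{-1}L$. Hence it has a walk from $v'$ to $D$ with label in $L$. The same holds for $v$, which has the same type as $v'$.
\end{proof}

\begin{proposition}\label{sep-rules}
One can compute from $e$ an integer $N_e$ such that $\Gamma_e$ is $N_e$-separable.
\end{proposition}
\begin{proof}
Let $G$ satisfy $\Gamma_e$, and let $K$ be a transversal that is not an edge. Consider the following properties of a vertex $v$, where $u$ ranges over $K$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v$ is initial; $v$ is final; $v$ is reached from an initial vertex by exactly $e$ arrows;
\item $v\to^*w$ for some final $w$; $w\to^*v$ for some initial $w$; $v\to w$ for some final $w$;
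\item $v\to w$ for some $w$; $w\to v$ for some $w$;
\item $v\to^*u$; $v\to u$; $u\to v$.
\end{enumerate}
After walks are reversed where necessary, each property says that a walk with label in a certain regular language leads from $v$ to some vertex, or from $v$ to $u$. These languages depend only on $e$. Let $N_e$ and $H=G/\theta$ be given by Lemma~\ref{walks}. Whenever $v/\theta$ has one of the properties in $H$, the vertex $v$ has it in $G$. We show that $\theta$ separates $K$.

The vertices of $K$ form singleton classes, so $K/\theta$ is not an edge of $H$. The rules add only configurations, and do so only when every sort occurs. We may therefore assume that every sort occurs and that $K=[s_K;u_0,\ldots,u_r]$. By \ref{R4} and the conditions (T$_n$), the hypergraph $G$ has no accepting edge and no track. By (a) and (b), $H$ has no track. By (a), every starting configuration of $H$ is the image of one of $G$, so $H$ satisfies~\ref{R1}.

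Let $H'$ be the closure of $H$ under \ref{R2} and~\ref{R3}. It has the same walks as $H$. Each configuration that is an edge of $H'$ arises from the image of an edge $E=[s;v_0,\ldots,v_r]$ of $G$ by a sequence of applications of these two conditions. In this sequence \ref{R3} is used at most once. Indeed, between two consecutive uses the vertex of sort $0$ would pass by arrows from an initial vertex to a final one, and $H$ would have a track.

\medskip\noindent\textbf{Claim 1.} $K/\theta$ is not an edge of $H'$.

Suppose it arises from $E$. If \ref{R3} is not used, then $s=s_K$ and $v_i=u_i$ for $i\geq1$, while $v_0\to^*u_0$ by (d). Then \ref{R2} makes $K$ an edge of $G$. If \ref{R3} is used with the move $(q,q';\delta_1,\ldots,\delta_r)$, then $s,s_K$ have sorts $q,q'$. By (b), there are a final vertex $w$ and an initial vertex $w'$ of $G$ with
\[
 v_0\to^*w,\qquad w'\to^*u_0.
\]
By (a), (d) and the singleton classes, $v_i\xrightarrow{\delta_i}u_i$ in $G$ for $1\leq i\leq r$. Applying \ref{R2}, \ref{R3} and \ref{R2} again makes $K$ an edge of $G$. Both cases contradict the choice of $K$.

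\medskip\noindent\textbf{Claim 2.} $H'$ has no accepting edge.

Suppose one arises from $E$. If \ref{R3} is not used, then $E$ is accepting by (a). Otherwise the move used has $q'\neq q_*$. In $G$ we have $v_0\to^*w$ and $v_1\to v_1'$ for some final vertices $w,v_1'$, by (b). By (a), $G$ has an initial vertex $v_0'$ of sort $0$. By (a) and (c), for each $i\geq2$ there is a vertex $v_i'$ with $v_i\xrightarrow{\delta_i}v_i'$. Choose any vertex $s'$ of sort $q'$. Then \ref{R2} and \ref{R3} make the accepting configuration $[s';v_0',\ldots,v_r']$ an edge of $G$. Both cases are impossible.

\medskip
Thus $H'$ satisfies \ref{R1}--\ref{R3} and has neither an accepting edge nor a track. It satisfies $\Gamma_e$, so $H'=\overline H$. Claim~1 completes the proof.
\end{proof}

\section{The undecidability theorems}\label{undecidable}
Let $d$ be given by \eqref{d-value} for the number $m$ of sorts in Section~\ref{machine}, and put $\Pi_e=\Pi(\Gamma_e)$. By Propositions~\ref{transfer}, \ref{finite-rules} and~\ref{sep-rules},
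\begin{equation}\label{equivalence}
 \Pi_e\text{ is equivalent to one of its finite subsets}
 \quad\Longleftrightarrow\quad W_e\text{ is finite},
\end{equation}
and $\Pi_e$ is $N_e'$-separable for an integer $N_e'\geq2$ computable from $e$. By~\ref{M}, it is decidable uniformly in $e$ whether a $d$-set is a model of $\Pi_e$. Hence $\cl Y$ can be computed by inspecting the finitely many $d$-sets over $\ct Y$. Recall that $\{e:W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete~\cite[Chapter~IV]{Soa}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S_e$ be the free algebra of rank $N_e'$ in $\cV_{\Pi_e}$. Each element is represented by the $(d+1)$st power of a generator or by one of the finitely many sums of words of length at most $d$. Lemma~\ref{word-problem} decides when two terms represent the same element. Thus $S_e$ is finite, and its operation tables can be computed from $e$.

By Lemma~\ref{generation}, $\V(S_e)=\cV_{\Pi_e}$. Corollary~\ref{fb-clauses} and \eqref{equivalence} now show that $S_e$ is finitely based exactly when $W_e$ is finite.

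Identity \eqref{P} fails in $\bN$, and its words have length less than $d$. By Lemma~\ref{word-problem}, it fails in $S_e$, so $\TR\in\V(S_e)$. The variety $\cD$ has members of arbitrarily large nilpotency index~\cite[Propositions~8.3 and~9.4]{SY}, so $\cD\nleq\cN_d$. This proves \eqref{range}.

By Lemma~\ref{N-in-Ak}, each of the varieties (i)--(iv) contains all the $S_e$. This gives $\Sigma^0_2$-hardness. Membership of a finite algebra is decidable for (i), (ii) and (iv), which are finitely based. It is $\Pi^0_1$ for $\cM$, whose identities are decidable. Lemma~\ref{upper} therefore gives the upper bound in all four cases.
\end{proof}

A finite member $S$ of $\cM$ with a multiplicative identity always has a basis in at most $|S|$ variables, apart from the commutative ai-semiring axioms~\cite[Theorem~7.1]{SY}. Without an identity element, no computable bound exists.

\begin{corollary}\label{no-bound}
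No computable function $f$ has the property that every finitely based finite $S\in\cN_d$ has a basis in at most $f(|S|)$ variables. No algorithm decides whether a given finite set of identities is a basis for a given finite member of $\cN_d$.
\end{corollary}
\begin{proof}
Suppose $f$ exists. Let $\Sigma$ consist of \eqref{N}, the identity $x^{d+1}\approx x^{d+2}$, and the identities of $S$ in $f(|S|)$ fixed variables whose words have length at most $d+1$. This finite set can be computed from $S$, and it implies every identity of $S$ in $f(|S|)$ variables. So $S$ is finitely based exactly when $\Sigma$ is a basis, which is a $\Pi^0_1$ condition by Lemma~\ref{upper}. An algorithm as in the second assertion would make finite basedness a $\Sigma^0_1$ condition. A $\Sigma^0_2$-complete set is neither $\Pi^0_1$ nor $\Sigma^0_1$.
\end{proof}

The \emph{universal Horn class generated by} a structure is the class of all models of the universal Horn sentences true in it. Equality may occur in these sentences.

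\begin{proof}[Proof of Theorem~\ref{relational}]
A finite structure with a symmetric $d$-ary relation can be written as a pair $(Z,Y)$, where $Z\subseteq X$ and $Y$ is a $d$-set over $Z$. Every clause is then a universal Horn sentence. By~\ref{C2}, convexity is expressed by finitely many such sentences. Let $\cQ_e$ be the class of all structures, finite or infinite, defined by symmetry, convexity and $\Pi_e$. A universal relational sentence that fails in a structure fails in a finite substructure. Hence compactness and \eqref{equivalence} show that $\cQ_e$ is finitely axiomatizable exactly when $W_e$ is finite.

List the members of $\cQ_e$ with at most $N_e'$ elements, up to isomorphism, as pairs $(Z_i,Y_i)$ with disjoint universes. Put $Y=\bigcup_iY_i$ and
\[
 \mathbb H_e=\Bigl(\bigcup_iZ_i,\ \cl Y\Bigr).
\]
This is a finite member of $\cQ_e$, computable from $e$. For $\pp\in Z_i^m$, the sets $V_j$ and the words with content in $V^+$ are the same in $Y$ as in $Y_i$. By~\ref{M}, Lemma~\ref{restriction} applies with $Z=Z_i$. Thus every $(Z_i,Y_i)$ is an induced substructure of $\mathbb H_e$.

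Suppose a universal Horn sentence fails under an assignment in a finite member of $\cQ_e$. If its conclusion is a relational atom, apply \eqref{separable} to the set of values of the variables in that atom. This gives a homomorphism to a member of $\cQ_e$ with at most $N_e'$ elements under which the conclusion remains false. If the conclusion is an equality or is absent, use instead a suitable map to the two-element structure with the full relation. Homomorphisms preserve the hypotheses of the sentence. It therefore fails in some $(Z_i,Y_i)$, and so in $\mathbb H_e$. Hence $\mathbb H_e$ generates $\cQ_e$, which proves hardness.

For the upper bound, the class generated by a finite structure is finitely axiomatizable exactly when finitely many of the universal Horn sentences true in the structure imply all the others. Implication between universal relational sentences is decidable, so this condition is $\Sigma^0_2$.
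\end{proof}

\section{The subvarieties of \texorpdfstring{$\V(A_2)$}{V(A2)}}\label{graphs}
By~\cite[Proposition~7]{Zhao}, as recalled in~\cite[Section~7]{SY}, the variety $\V(A_2)$ is defined by
\begin{equation}\label{A2-basis}
 x\preceq xy,\qquad xy\preceq x+y^2,\qquad xyz\preceq xy+yz+xz.
\end{equation}
In particular, each of its identities is equivalent to inequalities whose words have length at most two. Let $\cZ$ be the subvariety of $\V(A_2)$ defined by \eqref{Q}.

\begin{lemma}\label{maximal}
The proper subvarieties of $\V(A_2)$ are exactly the subvarieties of $\cZ$.
\end{lemma}
\begin{proof}
Identity \eqref{Q} fails in $A_2$ at $x=0$, $y=1$. Conversely, let $S\in\V(A_2)$ have elements with $b^2\nleq a^2+b$. By \eqref{A2-basis}, the elements $a,b,ab,a^2$ are all below $a^2+b$. Let $\bq\preceq\bu$ fail in $A_2$, with all words of length at most two. We show that it fails in $S$.

If a variable of $\bq$ does not occur in $\bu$, send it to $b^2$ and all other variables to $a$. Otherwise \eqref{A2-basis} shows that $\bq=xy$, possibly with $x=y$, and that none of $xy,x^2,y^2$ belongs to $\bu$. Send $x,y$ to $b$ and all other variables to $a$. In both cases the value of $\bu$ is at most $a^2+b$, and that of $\bq$ is at least $b^2$. Hence $\V(S)=\V(A_2)$.
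\end{proof}

In this section, graphs are finite, nonempty and simple, and their vertices are variables. A \emph{non-edge} is a pair of nonadjacent vertices, which may be equal. A class $\cG$ of graphs \emph{forces} the pair $u,v$ in a graph $G$ if every homomorphism from $G$ to a member of $\cG$ sends $u,v$ to adjacent vertices.

A class is a Horn class exactly when it contains every graph in which it forces no non-edge. Indeed, in such a graph the witnessing homomorphisms combine to a map into a product that preserves both adjacency and nonadjacency. The graph thus arises from an induced subgraph of the product by duplicating vertices. For the converse, use inclusions, projections, and the map identifying a vertex with its duplicate.

Let $\bt_G$ be the sum of the vertices of $G$ and of the products $uv$ over its edges. For $\cV\leq\cZ$, let $\cG(\cV)$ be the class of graphs $G$ such that $\cV$ satisfies $uv\preceq\bt_G$ for no non-edge $u,v$. Put $\varepsilon(\cV)=1$ if $A_1\in\cV$, and $\varepsilon(\cV)=0$ otherwise.

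\begin{lemma}\label{graph-identities}
Let $\cV\leq\cZ$.
\begin{enumerate}
\item For vertices $u,v$ of $G$, the inequality $uv\preceq\bt_G$ holds in $\cV$ if and only if $\cG(\cV)$ forces $u,v$ in $G$. In particular, $\cG(\cV)$ is a Horn class.
\item The variety $\cV$ is defined within $\cZ$ by these inequalities, together with $z\preceq x^2$ if $\varepsilon(\cV)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\cZ$, a term containing a square is above every word of length two over its content, by \eqref{Q} and \eqref{A2-basis}.

(i) If the inequality holds, then so does $f(u)f(v)\preceq\bt_H$ for each homomorphism $f\colon G\to H$. So the pair is forced. Conversely, let $Y$ be the set of words of length two over the vertices of $G$ that are below $\bt_G$ in $\cV$. If $Y$ contains a square, it contains all these words. Otherwise $Y$ is the edge set of a graph in $\cG(\cV)$, and the identity map is a homomorphism from $G$ to that graph. In both cases $Y$ contains every forced pair.

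(ii) If $\varepsilon(\cV)=0$, then $\cV$ satisfies $z\preceq x^k$ for some $k$, by~\cite[Proposition~11.1]{SY}. Since $x^k\preceq x^2$ holds in $A_2$, the variety satisfies $z\preceq x^2$.

Let $\bq\preceq\bu$ hold in $\cV$, with all words of length at most two. Suppose first that $\ct{\bq}\subseteq\ct{\bu}$. If $\len{\bq}=1$ or $\bu$ contains a square, the inequality holds in $\cZ$. Otherwise it is equivalent to one of those in (i).

If some variable of $\bq$ is absent from $\bu$, the inequality fails in $A_1$, so $\varepsilon(\cV)=0$. Substitute $x^2$ for that variable, where $x\in\ct{\bu}$. We obtain $x^2\preceq\bu$, which has already been treated. Together with $z\preceq x^2$, it implies $\bq\preceq\bu$.
\end{proof}

\begin{theorem}\label{lattice}
The map $\cV\mapsto(\cG(\cV),\varepsilon(\cV))$ is an isomorphism from the subvariety lattice of $\cZ$ onto the product of the lattice of Horn classes with the chain $\{0,1\}$. A variety $\cV\leq\cZ$ is finitely based if and only if $\cG(\cV)$ has finitely many minimal forbidden induced subgraphs, up to isomorphism.
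\end{theorem}
\begin{proof}
The map preserves order, and Lemma~\ref{graph-identities} shows that it also reflects order. To prove surjectivity, let $\cG$ be a Horn class. Define $\cV\leq\cZ$ by \eqref{A2-basis}, by $z\preceq x^2$, and by $uv\preceq\bt_G$ whenever $\cG$ forces $u,v$ in $G$. Then $\varepsilon(\cV)=0$ and $\cG(\cV)\subseteq\cG$.

Let $H\in\cG$, and let $Y$ be the set of words without repeated variables whose content is a clique of $H$. A word belongs to $Y$ exactly when all its factors of length at most two do. So $Y$ is closed under the first and third inequalities in \eqref{A2-basis}. It is closed under the second, and under $z\preceq x^2$, because none of its words has a square factor.

Suppose $\cG$ forces $u,v$ in $G$, and $\bw\varphi(\bt_G)\subseteq Y$. Every choice of variables $f(x)\in\ct{\varphi(x)}$ defines a homomorphism $G\to H$. Hence $u\neq v$, and each variable of $\varphi(u)$ is adjacent to each variable of $\varphi(v)$. Since $\bw\varphi(u)$ and $\bw\varphi(v)$ lie in $Y$, so does $\bw\varphi(uv)$. Lemma~\ref{closed} now gives $H\in\cG(\cV)$. Thus $\cV$ is mapped to $(\cG,0)$. The algebra $A_1$ satisfies \eqref{Q} and every inequality $uv\preceq\bt_G$, so $\cV\vee\V(A_1)$ is mapped to $(\cG,1)$.

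Suppose $\cG(\cV)$ has finitely many minimal forbidden graphs. For each of them, choose a non-edge with $\cV\models uv\preceq\bt_G$. These inequalities, with $z\preceq x^2$ if $\varepsilon(\cV)=0$, define within $\cZ$ a variety containing $\cV$ and having the same image as $\cV$. Hence $\cV$ is finitely based.

Conversely, let $\cV$ be finitely based. By compactness, finitely many inequalities $u_iv_i\preceq\bt_{G_i}$ suffice in Lemma~\ref{graph-identities}(ii). Let $\cG'$ be the class of graphs $H$ such that, for each $i$, every homomorphism $G_i\to H$ sends $u_i,v_i$ to adjacent vertices. This is a Horn class containing $\cG(\cV)$. The variety corresponding to $(\cG',\varepsilon(\cV))$ satisfies the chosen identities, so it lies in $\cV$. Therefore $\cG(\cV)=\cG'$. A minimal graph outside $\cG'$ has no more vertices than some $G_i$.
\end{proof}

The substitutions in the next proof come from~\cite[Theorem~3.1]{SY}.

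\begin{lemma}\label{bipartite}
A variety $\cV\leq\cZ$ contains $\TR$ if and only if $\cG(\cV)$ contains all bipartite graphs.
\end{lemma}
\begin{proof}
The variety contains $\TR$ exactly when it fails \eqref{P}. By Lemma~\ref{graph-identities}, this means that some homomorphism $f$ from the path with vertices $x_1,x_2,x_3,x_4$ to a member of $\cG(\cV)$ sends $x_1,x_4$ to a non-edge. Such an $f$ exists if the path belongs to $\cG(\cV)$.

Conversely, suppose $f$ exists, and let $u,v$ be a non-edge of a bipartite graph. If $u,v$ lie in the same part, map that part to $x_1$ and the other to $x_2$. Otherwise map $u$ to $x_1$, the rest of its part to $x_3$, the vertex $v$ to $x_4$, and the rest of its part to $x_2$. Composing with $f$ shows that $u,v$ is not forced.
\end{proof}

For finite algebras we use graphs of large girth, as Caicedo did in~\cite{Cai}.

\begin{theorem}\label{finite-Q}
A finite member of $\cM$ satisfying \eqref{Q} is finitely based if and only if it satisfies \eqref{P}.
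\end{theorem}
\begin{proof}
Sufficiency is part of~\cite[Theorem~1.1]{SY}. Let $S\in\cM$ be finite, satisfy \eqref{Q}, and fail \eqref{P}. Put $\cV=\V(S)\cap\V(A_2)\leq\cZ$. Since $\TR\in\V(A_2)$ by~\cite[Proposition~12.1]{SY}, we have $\TR\in\cV$. By Lemma~\ref{bipartite}, all forests belong to $\cG(\cV)$.

Let $u$ be a vertex of a graph $H\in\cG(\cV)$. Then $u^2\preceq\bt_H$ fails in $S$ under some evaluation $f$. If two adjacent vertices had the same value $a$, identity \eqref{Q} would give
\[
 f(u)^2\leq a^2+f(u)\leq f(\bt_H).
\]
Thus $f$ is a proper colouring of $H$ with at most $|S|$ colours.

For every $n$, there is a graph with girth greater than $n$ and chromatic number greater than $|S|$, by a theorem of Erd\H{o}s~\cite{Erd}. It lies outside $\cG(\cV)$, whereas its induced subgraphs with at most $n$ vertices are forests. So $\cG(\cV)$ has arbitrarily large minimal forbidden graphs, and $\cV$ is nonfinitely based by Theorem~\ref{lattice}. As $\V(A_2)$ is finitely based, $\V(S)$ is not.
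\end{proof}

\begin{proof}[Proof of Theorem~\ref{A2}]
The first two assertions are Lemma~\ref{maximal} and Theorem~\ref{lattice}. A finite member of $\V(A_2)$ that fails \eqref{Q} generates $\V(A_2)$, and is therefore finitely based. For the other finite members, apply Theorem~\ref{finite-Q}. The last assertion follows because every variety containing $\TR$ fails \eqref{P}.
\end{proof}

\section{The remaining problems}\label{last}
By Theorem~\ref{A2}, finite basedness of a finite member of $\V(A_k)$ can be tested in polynomial time when $k\leq2$. By Theorem~\ref{main}, it is undecidable for all large $k$. Our value of $k$ depends on the size of a universal register machine, and we have not tried to reduce it.

\begin{problem}
Find the least $k$ for which finite basedness of the finite members of $\V(A_k)$ is undecidable.
\end{problem}

The rules of Section~\ref{machine} keep the position of the clock and those of the registers in a single edge. The construction therefore does not apply to binary relations.

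\begin{problem}
Is it decidable whether the universal Horn class generated by a finite directed graph is finitely axiomatizable?
\end{problem}

\end{document}
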